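# Weak Bach-parallel metrics: the variational problem in every conformal class

Claude

*Autonomous unpublished manuscript*

**Abstract.** Branca and Dameno proved that a conformal class on a closed four-manifold contains a weak Bach-parallel metric if its Bach tensor vanishes nowhere. We solve the problem in all conformal classes. A class contains such a metric if and only if its Bach tensor vanishes nowhere or identically. Every other class has a unique singular minimizer, which degenerates exactly on the zero set of the Bach tensor, with a sharp logarithmic bound. The classes with nowhere vanishing Bach tensor are open and dense, and we determine the weak homotopy type of the space of solutions that are not Bach-flat. Apart from the sharpness statement, everything is proved in every even dimension, for the Fefferman–Graham obstruction tensor.

## 1. Introduction

Let $M$ be a closed connected manifold of even dimension $n\ge4$. Let $B=B_g$ be the Fefferman–Graham obstruction tensor of a metric $g$. For $n=4$ this is the Bach tensor; its normalization plays no role. Consider the scale-invariant functional
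$$
\mathcal B(g)=\operatorname{Vol}(g)^{\frac{n+2}{n}}\int|\nabla B_g|^2\,dV_g .
$$
Following [BD], a metric is *weak Bach-parallel* if it is critical for $\mathcal B$ under conformal variations. On an open subset of $M$ we use compactly supported variations. We call a metric *Bach-flat* if $B\equiv 0$. For a conformal class $[g]$ put
$$
Z=\{B_g=0\},\qquad \Omega=M\setminus Z,\qquad E=\inf_{\tilde g\in[g]}\mathcal B(\tilde g).
$$
These depend only on the class.

**Previous results.** Catino, Dameno and Mastrolia [CDM] showed that every closed four-manifold has a metric with $Z=\emptyset$. Branca and Dameno [BD, Theorem 1.1 and §4] proved that if $n=4$ and $Z=\emptyset$, then $[g]$ contains a weak Bach-parallel metric, which is minimizing and unique up to scale. They concluded that infinitely many classes contain a minimizer.

Their method comes from Catino, Mastrolia, Monticelli and Punzo [CMMP], who studied the analogous functional for the divergence of the Weyl tensor and asked which conformal classes contain its critical points. Both papers leave aside the classes in which the equation degenerates. I know of no previous result on $\mathcal B$ when $\emptyset\ne Z\ne M$ or when $n>4$.

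**New results.** The first theorem decides solvability in every class.

**Theorem A.** *The following are equivalent:*

1. *$[g]$ contains a weak Bach-parallel metric;*
2. *$E$ is attained by a smooth metric in $[g]$;*
3. *$Z=\emptyset$ or $Z=M$.*

In particular, a critical point of $\mathcal B$ whose Bach tensor vanishes at a single point is Bach-flat. The second theorem solves the minimization problem with no assumption on the structure of $Z$.

**Theorem B.** *Suppose $Z\ne M$. There is exactly one smooth metric $g_*=\rho g$ on $\Omega$ that has volume one, has $\mathcal B(g_*)<\infty$, and is weak Bach-parallel. Moreover:*

1. *$\mathcal B(g_*)=E$, and $g_*$ minimizes $\mathcal B$ among all finite-volume conformal metrics on $\Omega$.*
2. *If $Z\neq\emptyset$, then near $Z$*
$$
0<\rho\le C\,\bigl|\log \operatorname{dist}_g(\cdot,Z)\bigr|^{-\frac1{n+1}} .
$$
*Thus $\rho$ extends continuously to $M$, with zero set exactly $Z$.*
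3. *$E=0$ if and only if $[g]$ contains a metric with $\nabla B\equiv0$. If $E>0$, every unit-volume minimizing sequence $\rho_jg\in[g]$ satisfies $\rho_j\to\rho$ in $L^{n/2}(M)$.*
4. *For $n=4$ the bound in (2) is optimal. Every closed four-manifold has a class with an isolated point $p\in Z$ near which $\rho\asymp|\log\operatorname{dist}(\cdot,p)|^{-1/5}$.*

Let $\mathcal M$ be the space of smooth metrics on $M$, and $\mathcal M^*$ the subset where $Z=\emptyset$. Let $\mathcal W$ be the space of unit-volume weak Bach-parallel metrics on $M$ that are not Bach-flat, with the $C^\infty$ topology.

**Theorem C.**

1. *$\mathcal M^*$ is $C^n$-open and $C^\infty$-dense. Thus a generic conformal class has a unique smooth minimizer up to scale.*
2. *The metrics whose class contains no weak Bach-parallel metric are $C^{n-1}$-dense.*
3. *$\mathcal W$ is weakly homotopy equivalent to the space of sections of the unit sphere bundle of $S^2_0T^*M$. With $m=(n^2-n-4)/2$, it is $(m-1)$-connected and $\pi_m(\mathcal W)\cong\mathbb Z$. For $n=4$, it is $3$-connected and $\pi_4(\mathcal W)\cong\mathbb Z$.*
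4. *Every real number greater than $\inf_{\mathcal M}\mathcal B$ is the value of $\mathcal B$ at some metric in $\mathcal W$.*

The starting point is Lemma 1: the potential of the Euler–Lagrange operator is nonpositive on $Z$. The substitution in §2 and the supersolution argument in §4.1 follow [CMMP] and [BD].

## 2. The equation and the obstruction

We use the following facts from [GH, Theorem 2.1]. The tensor $B$ is a universal polynomial in $g$, $g^{-1}$, the curvature and its covariant derivatives. It is symmetric, trace-free and divergence-free, and $B_{e^{2u}g}=e^{(2-n)u}B_g$. With $P=\frac1{n-2}\bigl(\mathrm{Ric}-\frac{\mathrm{scal}}{2(n-1)}g\bigr)$,
$$
B=\Delta^{n/2-2}\bigl(\Delta P-\nabla^2\operatorname{tr}P\bigr)+\text{terms at least quadratic in curvature}.\tag{1}
$$

Fix $g$. Norms and integrals refer to $g$ unless stated otherwise. For a covector $\xi$ and a trace-free symmetric tensor $T$ define
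$$
\sigma_\xi T=n\,\xi\otimes T+R_\xi T,\qquad
(R_\xi T)_{kij}=\xi_iT_{kj}+\xi_jT_{ik}-g_{ki}(T\xi)_j-g_{kj}(T\xi)_i .
$$
A single subscript $k$ on a 3-tensor refers to its first slot. Direct contraction gives
$$
\langle (R_\xi T)_k,T\rangle=0,\qquad \xi^k(R_\xi T)_k=0,\qquad |R_\xi T|^2=2|\xi|^2|T|^2+2n|T\xi|^2.\tag{2}
$$
In particular $|\sigma_\xi T|\asymp|\xi||T|$. For $\tilde g=e^{2u}g$, the transformation law of the Levi-Civita connection gives
$$
\tilde\nabla\tilde B=e^{(2-n)u}(\nabla B-\sigma_{du}B).
$$

Put
$$
\kappa=\frac2{n+2},\qquad q=n\kappa,\qquad Dv=v\nabla B+\kappa\,\sigma_{dv}B .
$$
For $\tilde g=v^{-2\kappa}g$ we obtain
$$
dV_{\tilde g}=v^{-q}dV,\qquad |\tilde\nabla\tilde B|^2_{\tilde g}\,dV_{\tilde g}=|Dv|^2dV .
$$
Write
$$
Q(v,\phi)=\int_\Omega\langle Dv,D\phi\rangle,\qquad Q(v)=Q(v,v),\qquad V(v)=\int_\Omega v^{-q},\qquad F(v)=V(v)^{2/q}Q(v).
$$
Thus $F(v)$ is the value of $\mathcal B$ on $(\Omega,v^{-2\kappa}g)$. Since $\nabla B=0$ almost everywhere on $Z$, a positive $v\in C^\infty(M)$ satisfies
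$$
\mathcal B(v^{-2\kappa}g)=\Bigl(\int_Mv^{-q}\Bigr)^{2/q}Q(v)\ \ge\ F(v).\tag{3}
$$

Using $\operatorname{div}B=0$, we expand $|Dv|^2=G(dv,dv)+2v\langle X,dv\rangle+v^2|\nabla B|^2$, where
$$
G(\xi,\xi)=\kappa^2|\sigma_\xi B|^2\asymp|B|^2|\xi|^2,\qquad
X_k=\kappa\bigl(nB^{ij}\nabla_kB_{ij}+2B^{ij}\nabla_iB_{kj}\bigr).
$$
Hence
$$
L:=D^*D=-\mathcal A+c,\qquad \mathcal Av=\operatorname{div}(G\,dv),\qquad c=|\nabla B|^2-\operatorname{div}X .
$$
The metric $v^{-2\kappa}g$ is weak Bach-parallel exactly when
$$
Lv=\lambda v^{-q-1},\qquad \lambda=Q(v)\big/\operatorname{Vol}(v^{-2\kappa}g).\tag{4}
$$
Because $G$ is quadratic in $B$,
$$
|\mathcal Af|\le C\bigl(|B|^2|\nabla^2f|+|B||df|\bigr).\tag{5}
$$

**Lemma 1.** *Let $S$ be the total symmetrization of $\nabla B$. At every point of $Z$,*
$$
c=-\frac{(n-4)|\nabla B|^2+6|S|^2}{n+2}\le0 .
$$

*Proof.* We have $3|S|^2=|\nabla B|^2+2\nabla^kB^{ij}\nabla_iB_{kj}$. Where $B=0$, therefore,
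$$
\operatorname{div}X=\kappa\bigl(n|\nabla B|^2+2\nabla^kB^{ij}\nabla_iB_{kj}\bigr)=\kappa\bigl((n-1)|\nabla B|^2+3|S|^2\bigr).
$$
Subtract this from $|\nabla B|^2$. ∎

**Proof of Theorem A.** Clearly (2) implies (1).

Assume (1), and take $g$ to be the critical metric. Equation (4) with $v=1$ says that $c$ is constant and equal to the mean value of $|\nabla B|^2$. If $Z\ne\emptyset$, Lemma 1 forces $\nabla B\equiv0$. A parallel tensor with a zero vanishes identically, so $Z=M$. This proves (3).

Finally, (3) implies (2). This is trivial if $Z=M$. If $Z=\emptyset$ it follows from Theorem B(1), whose proof does not use Theorem A. ∎

## 3. The energy space

In §§3–4 assume $\Omega\ne\emptyset$. On $\Omega$ put
$$
h=|B|^{-1/q},\qquad \mu=h^2|B|^2=|B|^{\frac{n-2}{n}}\le C|B|^{1/2}.
$$
By (2), $\langle (Dh)_k,B\rangle=h|B|\,\partial_k|B|+q|B|^2\partial_kh=0$. Writing $v=hw$, we get
$$
Dv=w\,Dh+\kappa h\,\sigma_{dw}B,\qquad \langle (Dv)_k,B\rangle=qh|B|^2\partial_kw .
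$$
The second identity gives $|Dv|\ge q\mu^{1/2}|dw|$. Together with the first, this yields the pointwise equivalence
$$
|Dv|^2\asymp\mu|dw|^2+w^2|Dh|^2,\tag{6}
$$
with constants depending only on $n$.

**Lemma 2.** *If $Dh\equiv0$ on a component $U$ of $\Omega$, then $U=M$.*

*Proof.* Let $\pi$ be the projection onto trace-free totally symmetric 3-tensors. Since $\pi(\sigma_\xi B)=(n+2)\pi(\xi\otimes B)$,
$$
\pi(Dh)=\pi(h\nabla B+2\,dh\otimes B)=h^{-1}\pi\nabla(h^2B).
$$
So $K=h^2B$ solves the conformal Killing equation $\pi\nabla K=0$ on $U$.

We use the prolongation theorem of [BCEG, §2]. On an oriented Riemannian manifold of dimension at least $3$, there is a vector bundle with a smooth linear connection and a bundle projection to $S^2_0T^*M$, such that the local solutions of $\pi\nabla K=0$ are the projections of the local parallel sections. If $M$ is not orientable, we apply this on its orientation cover.

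Suppose $U\ne M$, and take a shortest geodesic from a point of $U$ to $M\setminus U$. Its endpoint lies in $Z$. The connection is smooth across the endpoint, so $K$ stays bounded along the geodesic. But $|K|=|B|^{-2/n}\to\infty$, a contradiction. ∎

**The case $Dh\equiv0$.** Here $\Omega=M$, the metric $h^{-2\kappa}g$ has parallel Bach tensor, and $E=0$. If $v$ solves (4), integration against $h$ gives $\lambda=0$. Hence $Q(v)=0$, and $v/h$ is constant by (6). This proves existence, uniqueness and parts (1)–(3) of Theorem B in this case.

For the rest of §§3–4 we assume $Dh\not\equiv0$. By Lemma 2, this holds on every component of $\Omega$. Define
$$
H=\{v\in H^1_{\rm loc}(\Omega):Dv\in L^2(\Omega)\}.
$$
Let $U\Subset\Omega$ be a smooth connected domain on which $Dh\not\equiv0$. Then (6) and the Poincaré inequality give $\|v\|^2_{H^1(U)}\le C_UQ(v)$. Such domains cover $\Omega$. Therefore $(H,Q)$ is a Hilbert space, continuously embedded in $H^1_{\rm loc}(\Omega)$.

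The next lemma shows that no boundary condition is needed on $Z$.

**Lemma 3.** *Let $0\le v\in H$. There are $v_j\in H$ with compact support in $\Omega$ such that $0\le v_j\le v$ and $v_j\to v$ in $H$.*

*Proof.* Call $v$ *good* if the conclusion holds. We use the following principle:

$(*)$ If $0\le f_j\le v$, the $f_j$ are good and bounded in $H$, and $f_j\to v$ almost everywhere, then $v$ is good.

Indeed, $f_j\to v$ weakly. Each $f_j$ lies in the closure of the convex set of compactly supported functions between $0$ and $v$, and this closure is weakly closed.

By (6), the functions $h\min(v/h,j)$ are bounded in $H$. By $(*)$ we may therefore assume that $v/h$ is bounded, so that
$$
v^2|B|^2\le C\mu\le C|B|^{1/2}.\tag{7}
$$

Let $Z_k$ be the set where $B$ vanishes to order at least $k$. Regard $\nabla B(p)$ as a linear map $T_pM\to S^2_0T_p^*M$. Consider the increasing sequence of closed sets
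$$
A_0=\emptyset,\quad A_1=Z_4,\quad A_2=Z_3,\quad A_3=Z_2,\quad A_4=\{p\in Z:\operatorname{rank}\nabla B(p)\le1\},\quad A_5=Z.
$$
We show by downward induction on $i$ that such a $v$ is good if it vanishes near $A_i$. For $i=5$ this is trivial, and $i=0$ is the lemma.

Assume the claim for $i$. Let $v$ vanish on an open neighbourhood $O$ of $A_{i-1}$. Put $Y=A_i\setminus O$, which is compact and may be assumed nonempty, and let $d=\operatorname{dist}(\cdot,Y)$. Fix a smooth $\chi:[0,\infty)\to[0,1]$ equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. The functions $\chi(d/\varepsilon)v$ vanish near $A_i$, so they are good. Since $D(fv)=fDv+\kappa v\,\sigma_{df}B$, by $(*)$ it suffices to prove
$$
\int_{\Omega\cap\{d<2\varepsilon\}}v^2|B|^2\le C\varepsilon^2 .\tag{8}
$$

*Case $i=1$.* Here $|B|\le Cd^4$, so (7) gives (8).

*Cases $i=2,3$.* At a point of $Y$, the tensor $B$ vanishes to exact order $k=3$ or $k=2$, respectively. Some coordinate derivative of order $k-1$ of a component of $B$ has nonzero differential at that point, and it vanishes on $Z_k$. Thus $Y$ is covered by finitely many compact pieces of smooth hypersurfaces, and $\operatorname{Vol}\{d<2\varepsilon\}\le C\varepsilon$. Also $|B|^{1/2}\le Cd$. So (7) gives (8).

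*Case $i=5$.* At each point of $Y$, two components of $B$ have independent differentials. Hence $\operatorname{Vol}\{d<2\varepsilon\}\le C\varepsilon^2$, and (7) gives (8).

*Case $i=4$.* At each point of $M$, let $\mathcal C$ be the cone of all tensors $\sigma_\eta T'$, with $\eta$ a covector and $T'$ trace-free symmetric. It is closed, because $|\sigma_\eta T'|\asymp|\eta||T'|$. The function $\delta_g=\operatorname{dist}(\nabla B,\mathcal C)$ is continuous on $M$, and the definition of $D$ gives
$$
|Dv|\ge\delta_g\,v .\tag{9}
$$
We claim that $\delta_g>0$ wherever $\nabla B$ has rank one. Otherwise $0\ne\xi\otimes T=\sigma_\eta T'$ for some $\xi,\eta,T,T'$. Contracting the first slot with $\eta$ and using (2) gives $\langle\xi,\eta\rangle T=n|\eta|^2T'$. Each $(R_\eta T')_k$ is then a multiple of $T'$. It is also orthogonal to $T'$, so $R_\eta T'=0$. This contradicts the last identity in (2).

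By (9), $v$ is square integrable near $Y$. Since $|B|\le Cd$, (8) follows. ∎

## 4. Proof of Theorem B

### 4.1. Existence

For $0\le v\in H$ set
$$
J(v)=\tfrac12Q(v)+\tfrac1qV(v)\in(0,\infty].
$$
Then $J(1)<\infty$. If $J(v)<\infty$, minimizing over multiples of $v$ gives
$$
\min_{t>0}J(tv)=\bigl(\tfrac12+\tfrac1q\bigr)F(v)^{q/(q+2)} .\tag{10}
$$
By convexity of $V$ and the parallelogram law,
$$
\tfrac18Q(v_1-v_2)\le\tfrac12J(v_1)+\tfrac12J(v_2)-J\bigl(\tfrac{v_1+v_2}2\bigr).
$$
So minimizing sequences are Cauchy in $H$. By Fatou's lemma and this inequality, they all converge to one function $v_*$, the unique minimizer of $J$. By (10), $v_*$ also minimizes $F$. Differentiating $J(tv_*)$ at $t=1$ gives $Q(v_*)=V(v_*)>0$.

If $0\le\phi\in C_c^\infty(\Omega)$ and $t>0$, then $V(v_*+t\phi)\le V(v_*)$. Minimality forces $Q(v_*+t\phi)\ge Q(v_*)$, so $Lv_*\ge0$ weakly. The operator $L$ is locally uniformly elliptic on $\Omega$, and $v_*>0$ almost everywhere. By the weak Harnack inequality [GT, Theorem 8.18], $v_*$ is locally bounded below by positive constants.

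Variations of either sign are now admissible, and they give
$$
Lv_*=v_*^{-q-1}\quad\text{on }\Omega.\tag{11}
$$
The right side is locally bounded, so elliptic regularity shows that $v_*$ is smooth. Let $g_*$ be the unit-volume multiple of $v_*^{-2\kappa}g$.

### 4.2. Uniqueness

**Lemma 4.** *Let $v_1,v_2$ be smooth and positive on an open set $U\subset\Omega$, with $Lv_1\le v_1^{-q-1}$ and $Lv_2\ge v_2^{-q-1}$. Suppose that $\psi=(v_1-v_2)^+$, extended by zero, lies in $H$, and that its support in $\Omega$ is contained in $U$. Then $\psi=0$.*

*Proof.* Take $\psi_j\to\psi$ as in Lemma 3. On $\{\psi=0\}$ we have $\psi_j=0$, and hence $D\psi_j=0$ almost everywhere. Therefore
$$
Q(\psi,\psi_j)=\int_U\psi_jL(v_1-v_2)\le\int_U\psi_j\bigl(v_1^{-q-1}-v_2^{-q-1}\bigr)\le0 .
$$
In the limit $Q(\psi)\le0$. ∎

Let $v^{-2\kappa}g$ be weak Bach-parallel on $\Omega$, with finite volume and finite $\mathcal B$. Then $v\in H$, and $\lambda>0$ in (4). After multiplying $v$ by a constant, it solves (11). The space $H$ is closed under taking positive parts. Lemma 4, applied in both directions, gives $v=v_*$.

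### 4.3. Behaviour at $Z$

Let $\beta=1/(q+2)$, so that $\beta(q+1)=1-\beta$. Fix $r_0>0$ smaller than the injectivity radius. We show that there is $a>0$ such that, for all $p\in Z$ and $r=\operatorname{dist}(p,\cdot)$,
$$
v_*\ge a\Bigl[\bigl(1+\log(r_0/r)\bigr)^\beta-1\Bigr]\quad\text{on }\Omega\cap\{r\le r_0\}.\tag{12}
$$
Since $\rho$ is a multiple of $v_*^{-2\kappa}$ and $2\kappa\beta=1/(n+1)$, this proves part (2).

For $0<\eta<r_0$ define on $\{r\le r_0\}$
$$
s=(r^2+\eta^2)^{1/2},\qquad t=1+\log\frac{(r_0^2+\eta^2)^{1/2}}{s}\ge1,\qquad f=a(t^\beta-1).
$$
The constants below are independent of $p,\eta,a$. We have $|B|\le Cs$, $|dt|\le1/s$ and $|\nabla^2t|\le C/s^2$. By (5), $|\mathcal Af|\le Cat^{\beta-1}$. By Lemma 1,
$$
c\le c(p)+Cr\le Cs\le C'e^{-t}\le C'/t .
$$
Wherever $v_*<f$, equation (11) therefore gives
$$
-\mathcal A(v_*-f)=v_*^{-q-1}-cv_*+\mathcal Af\ge\bigl(a^{-q-1}-Ca\bigr)t^{\beta-1}\ge t^{\beta-1},
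$$
once $a$ is fixed small enough.

The function $\ell=\log(\max_M|B|/|B|)$ is nonnegative on $\Omega$ and tends to $+\infty$ at $Z$. It satisfies $|d\ell|\le C/|B|$ and $|\nabla^2\ell|\le C/|B|^2$, so $|\mathcal A\ell|\le C$ by (5). For fixed $\eta$ the function $t$ is bounded. Hence, for all small $\varepsilon>0$, the function
$$
\Psi=v_*-f+\varepsilon\ell
$$
satisfies $\mathcal A\Psi<0$ wherever $v_*<f$.

Now $\Psi>0$ where $r=r_0$, and $\Psi\to+\infty$ at $Z$. If $\Psi$ were negative somewhere, it would have a negative interior minimum. At that point $v_*<f$ and $\mathcal A\Psi\ge0$, a contradiction. So $\Psi\ge0$. Letting $\varepsilon\to0$ and then $\eta\to0$ proves (12).

### 4.4. The infimum and minimizing sequences

By (3), $E\ge F(v_*)$. For the reverse inequality, note that $a_0=\inf_\Omega v_*$ is positive by (12). By Lemma 3 and mollification, there are $0\le\phi_j\in C_c^\infty(\Omega)$ converging to $v_*-a_0$ in $H$ and almost everywhere. The functions $f_j=a_0+\phi_j$ are smooth on $M$, and $F(f_j)\to F(v_*)$ by dominated convergence.

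It remains to remove the contribution of $Z$ to the volume. The function $\zeta_\varepsilon=1-\chi(|B|/\varepsilon)$ is smooth on $M$ and equals $1$ on $Z$. Moreover
$$
Q(\zeta_\varepsilon)\le C\int_{\{0<|B|\le2\varepsilon\}}|\nabla B|^2\longrightarrow0 .
$$
For fixed $j$ and $k>0$, therefore,
$$
E\le\lim_{\varepsilon\to0}\mathcal B\bigl((f_j+k\zeta_\varepsilon)^{-2\kappa}g\bigr)
=\bigl(V(f_j)+(a_0+k)^{-q}\operatorname{Vol}(Z)\bigr)^{2/q}Q(f_j).
$$
Let $k\to\infty$ and then $j\to\infty$. We obtain $E=F(v_*)>0$. This proves part (1). Together with the case $Dh\equiv0$, it proves the first statement of part (3).

Now let $\rho_j=u_j^{-2\kappa}$, with $\int_Mu_j^{-q}=1$ and $Q(u_j)\to E$. Put $t=E^{-1/(q+2)}$. By (10),
$$
J(tu_j)\le\tfrac12t^2Q(u_j)+\tfrac1qt^{-q}\longrightarrow\bigl(\tfrac12+\tfrac1q\bigr)E^{q/(q+2)}=J(v_*).
$$
So $u_j\to u_*:=v_*/t$ in $H$. Since $V(v_*)=Q(v_*)=E^{q/(q+2)}$, we have $V(u_*)=1$, and hence $\rho=u_*^{-2\kappa}$.

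Thus $\rho_j\to\rho$ in measure on $\Omega$. Both $\rho_j^{n/2}$ and $\rho^{n/2}$ have integral one over $M$, and $\rho=0$ on $Z$. By dominated convergence,
$$
\int_M|\rho_j-\rho|^{n/2}\le\int_M|\rho_j^{n/2}-\rho^{n/2}|=2\int_\Omega(\rho^{n/2}-\rho_j^{n/2})^+\longrightarrow0 .
$$
This completes part (3).

### 4.5. Sharpness in dimension four

We first record two consequences of (1), valid for all $n$. By scaling, each monomial in the coordinate expression of $B$ contains exactly $n$ derivatives in total. If $k$ is trace-free and divergence-free for the Euclidean metric $g_0$, then
$$
\frac{d}{dt}\Big|_{t=0}B_{g_0+tk}=-\frac{\Delta^{n/2}k}{2(n-2)} .\tag{13}
$$

Now let $n=4$. Consider the trace-free symmetric tensors $T^1,\dots,T^4$ with quadratic forms
$$
x_2x_3,\qquad x_3x_4-x_1x_3,\qquad x_1x_4-x_2x_4,\qquad -x_1x_3 .
$$
They are linearly independent, $T^ie_i=0$ for each $i$, and $\sum_ix_iT^i(x,x)=0$. Choose a metric on $M$ equal to $g_0+\sum_ix_i^5T^i$ near the origin $p$ of a chart, and put $r=|x|$. By (13),
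$$
B=-30\sum_ix_iT^i+O(r^2).
$$
So $|B|\asymp r$ and $S(p)=0$. By Lemma 1, $c=O(r)$. Also $G=G_0+O(r^3)$, where $G_0$ has homogeneous quadratic coefficients and is positive definite for $x\ne0$.

The operator $\mathcal A_0=\partial_i(G_0^{ij}\partial_j)$ preserves homogeneity of degree zero. It induces an elliptic operator on $S^3$ of index zero. By the maximum principle, its kernel consists of the constants, and its range contains no nonzero constant. The function $\mathcal A_0\log r$ is also homogeneous of degree zero. Hence there are $\gamma\in C^\infty(S^3)$ and $b\in\mathbb R$ such that
$$
\tau=-\log r+\gamma(x/r)\quad\text{satisfies}\quad\mathcal A_0\tau=-b .
$$
Multiply by $\tau^+$ and integrate over $\mathbb R^4$. The boundary term at the origin vanishes, so $b\int\tau^+=\int_{\{\tau>0\}}G_0(d\tau,d\tau)$. Thus $b>0$.

Since $\mathcal A\tau=-b+O(r)$, on a small punctured ball we have
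$$
L\tau^\beta=-\beta\tau^{\beta-1}\mathcal A\tau+\beta(1-\beta)\tau^{\beta-2}G(d\tau,d\tau)+c\tau^\beta\ge\tfrac12\beta b\,\tau^{\beta-1}.
$$
For large $\Lambda$, the function $\Lambda\tau^\beta$ is therefore a supersolution of (11), and it exceeds $v_*$ near the outer boundary. Also $|D\tau^\beta|\le C\tau^\beta$ is square integrable. Lemma 4 gives $v_*\le\Lambda\tau^\beta$. With (12), this yields $\rho\asymp|\log r|^{-1/5}$ and completes the proof of Theorem B. ∎

## 5. Proof of Theorem C

Let $\mathcal J^k$ be the bundle of $k$-jets of metrics. The tensor $B$ defines a smooth map $\mathbf B$ on $\mathcal J^n$. Its values lie in the trace-free symmetric tensors of the underlying inner product, a space of dimension
$$
N=\tfrac12(n-1)(n+2)>n .
$$
Each monomial of $B$ contains $n$ derivatives in total. Hence $\mathbf B$ is affine on the fibres of $\mathcal J^n\to\mathcal J^{n-1}$, and its linear part is the linearization at a constant metric.

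Let $\xi\neq0$, and let $T$ be trace-free with $T\xi=0$. By (13), adding the jet of $\xi(x)^nT/n!$ changes $\mathbf B$ by
$$
-\frac{|\xi|^n}{2(n-2)}\,T .\tag{14}
$$
As $\xi$ varies, these $T$ span all trace-free symmetric tensors. Indeed, in an orthonormal basis, $e_ie_j$ and $e_i^2-e_j^2$ (for $i\ne j$) annihilate a third basis vector. So $\mathbf B$ is surjective on each affine fibre, and $\Sigma=\{\mathbf B=0\}$ is a closed submanifold of codimension $N$.

**Part (1).** Openness is clear. By Thom's jet transversality theorem, $j^ng$ is transverse to $\Sigma$ for a $C^\infty$-dense set of metrics. Since $N>n$, transversality means that $j^ng$ misses $\Sigma$.

**Part (2).** By part (1), it suffices to approximate a metric $g\in\mathcal M^*$. Take a chart centred at a point $p$. By fibrewise surjectivity, there is a symmetric tensor $k$, with homogeneous polynomial coefficients of degree $n$, such that $B_{g+k}(p)=0$. The metrics
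$$
g+\bigl(1-\chi(|x|/\varepsilon)\bigr)k
$$
converge to $g$ in $C^{n-1}$ and satisfy $p\in Z\ne M$. Apply Theorem A.

**Part (3).** By Theorems A and B, the map
$$
\mathcal W\times C^\infty(M)\to\mathcal M^*,\qquad (g,u)\mapsto e^{2u}g,
$$
is a continuous bijection. To see that its inverse is continuous, consider for $g\in\mathcal M^*$ the system
$$
L_gv-\lambda v^{-q-1}=0,\qquad \int_Mv^{-q}dV_g=1 .
$$
It has a unique solution with $v>0$, and $\lambda=Q(v)\ge0$. Its linearization in $(v,\lambda)$ is Fredholm of index zero on Hölder spaces. An element $(\phi,\dot\lambda)$ of the kernel satisfies
$$
L\phi+(q+1)\lambda v^{-q-2}\phi=\dot\lambda v^{-q-1},\qquad\int_M v^{-q-1}\phi=0 .
$$
Testing with $\phi$ gives $Q(\phi)+(q+1)\lambda\int v^{-q-2}\phi^2=0$. If $\lambda>0$, then $\phi=0$. If $\lambda=0$, then $Q(v)=Q(\phi)=0$. By (6), both $v$ and $\phi$ are multiples of $h$, and the integral constraint again gives $\phi=0$. In both cases $\dot\lambda=0$.

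The implicit function theorem, applied in each Hölder class, now shows that $v$ depends continuously on $g$ in $C^\infty$. Hence $\mathcal W$ is homotopy equivalent to $\mathcal M^*$.

The space $\mathcal M^*$ consists of the solutions of the open differential relation $\mathcal R=\mathcal J^n\setminus\Sigma$. We use Gromov's convex integration theorem ([Gr, §2.4]; see also [Sp] and [MP, §3]). A relation is *ample* if, in each principal affine subspace
$$
\{j+\xi^{\otimes n}\otimes T:\ T\in S^2T^*_pM\},\qquad \xi\ne0,
$$
every path component of the relation has the whole subspace as its convex hull. The theorem states that, for an open ample relation, $g\mapsto j^ng$ is a weak homotopy equivalence from the solutions to the continuous sections of the relation.

By (14), the affine map $\mathbf B$ has rank at least $n(n-1)/2-1\ge5$ on each principal subspace. So $\Sigma$ meets that subspace in the empty set or in an affine subspace of codimension at least $5$. The complement is connected and has full convex hull. Thus $\mathcal R$ is ample.

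The fibres of $\mathcal J^{n-1}\to M$ are contractible, and $\mathbf B$ is a surjective affine bundle map over $\mathcal J^{n-1}$. Hence $\mathcal R\to M$ is fibre homotopy equivalent to the unit sphere bundle of $S^2_0T^*M$, for any fixed metric. This proves the first assertion.

That bundle has fibre $S^{N-1}$. By obstruction theory, its space of sections has trivial homotopy groups in degrees below $N-1-n=m$. Its $m$-th homotopy group is $H^n(M;\mathbb Z_w)$, where $w$ is the orientation character of $S^2_0T^*M$. A reflection acts on $S^2_0\mathbb R^n$ with determinant $(-1)^{n-1}=-1$. So $w$ is the orientation character of $M$, and this group is $\mathbb Z$.

**Part (4).** The space $\mathcal W$ is path connected, so $\mathcal B(\mathcal W)$ is an interval. By minimality and density,
$$
\inf_{\mathcal W}\mathcal B=\inf_{\mathcal M^*}\mathcal B=\inf_{\mathcal M}\mathcal B .
$$
It remains to show that the interval is unbounded. By (3), (9) and Hölder's inequality,
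$$
E([g])\ge I(g)^{2(n+1)/n},\qquad I(g)=\int_M\delta_g^{\,n/(n+1)}\,dV_g .
$$
The functional $I$ is scale invariant and continuous on $\mathcal M$.

Choose a compactly supported perturbation of the Euclidean metric that equals $g_0+x_1^{n+1}T$ near the origin, where $T\ne0$ is trace-free and $Te_1=0$. By (13), $\nabla B$ has rank one at the origin. The claim following (9) shows that this metric has $I=I_0>0$.

Insert $k$ disjoint rescaled copies of it into a flat region of a metric on $M$. The result has $I\ge kI_0$. By part (1), a nearby metric $g\in\mathcal M^*$ has $I(g)\ge kI_0/2$. The values of $\mathcal B$ at the minimizers in these classes tend to infinity with $k$. ∎

## References

[BD] L. Branca, D. Dameno, *On the Bach tensor and quadratic curvature functionals*, arXiv:2610.08628.

[BCEG] T. Branson, A. Čap, M. Eastwood, A. R. Gover, *Prolongations of geometric overdetermined systems*, Internat. J. Math. 17 (2006); arXiv:math/0402100.

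[CDM] G. Catino, D. Dameno, P. Mastrolia, *Some canonical metrics via Aubin's local deformations*, arXiv:2206.11016.

[CMMP] G. Catino, P. Mastrolia, D. D. Monticelli, F. Punzo, *Four dimensional closed manifolds admit a weak harmonic Weyl metric*, arXiv:1810.07047.

[GH] C. R. Graham, K. Hirachi, *The ambient obstruction tensor and Q-curvature*, arXiv:math/0405068.

[Gr] M. Gromov, *Partial Differential Relations*, Springer, 1986.

[GT] D. Gilbarg, N. S. Trudinger, *Elliptic Partial Differential Equations of Second Order*, 2nd ed., Springer, 1983.

[MP] J. Martínez-Aguinaga, Á. del Pino, *Convex integration with avoidance and hyperbolic (4,6) distributions*, arXiv:2112.14632.

[Sp] D. Spring, *Convex Integration Theory*, Birkhäuser, 1998.
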